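\documentclass[a4paper,10pt]{article}
\usepackage[small]{titlesec}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\calL}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Comparing the Lee--Yang and mass gaps of the planar Ising model\\
by a differential inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Borgnia, Chung and Shapiro that the
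mass gap of the near-critical disordered planar Ising model is of the order of
the $8/15$-th power of its Lee--Yang gap, together with their bounds on field
derivatives. The difficult half of the theorem is a zero-free disc. We obtain
it from the Lee--Yang theorem, by taking the discriminant of a nonnegative
quadratic and integrating the inequality $u'\le u^2$. This replaces both the
block expansion and the monotonicity of Ursell functions on which the earlier
proofs rest.
\end{abstract}

\section{Statement and notation}\label{sec:statement}

Let $H$ be an invertible real symmetric matrix, for instance a Schr\"odinger
operator in a finite box. Its resolvent $R(E)=(H-E)^{-1}$ solves $R'=R^2$, and
a solution of this equation needs time at least $\|R(0)\|^{-1}$ to blow up. Thus
\begin{equation}\label{eq:resolvent}
 \operatorname{dist}(0,\operatorname{spec}H)
 \ge\Bigl(\max_x\sum_y|H^{-1}(x,y)|\Bigr)^{-1}.
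\end{equation}
Decay of the Green's function therefore keeps the spectrum away, an elementary
converse to the Combes--Thomas estimate. Borgnia, Chung and Shapiro \cite{BCS}
proposed that, for the Ising model, the Lee--Yang zeros should play the part of
the spectrum, and they established the resulting comparison in the plane. There
the passage from decay to absence of zeros takes up most of the proof. We show
that the argument for \eqref{eq:resolvent} carries over to the Ising model once
the Green's function is replaced by the \emph{square root} of the two-point
function.

The free-boundary model on a nonempty finite set $\Lambda\subset\ZZ^2$ has
partition function
\[
 Z_{\beta,\Lambda}(h)=\sum_{\sigma\in\{-1,1\}^\Lambda}
 \exp\Bigl(\beta\sum_{x\sim y}\sigma_x\sigma_y+\beta hM_\Lambda\Bigr),
 \qquad M_\Lambda=\sum_{x\in\Lambda}\sigma_x,
\]
where $x\sim y$ runs over the nearest-neighbour edges in $\Lambda$.
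Its expectation is $\EE_{\beta,\Lambda,h}$. We drop $h$ when it is zero and drop
$\Lambda$ in the limit $\Lambda\uparrow\ZZ^2$. With
$\Lambda_L=\{-L,\dots,L\}^2$ and $0<\beta<\beta_c=\frac12\log(1+\sqrt2)$, the
\emph{mass gap} and the \emph{Lee--Yang gap} are
\begin{gather}
 m_\beta=-\lim_{n\to\infty}\frac1n\log\EE_\beta[\sigma_0\sigma_{(n,0)}],
 \label{eq:mass}\\
 \calL_\beta=\inf_{L\ge0}\calL_{\beta,\Lambda_L},\qquad\text{where}\quad
 \calL_{\beta,\Lambda}=\inf\{s>0:Z_{\beta,\Lambda}(\ii s)=0\}.
\end{gather}
Our aim is a simpler proof of the following result.

\begin{thm}[{\cite[Theorem 1.1]{BCS}}]\label{thm:main}
One can find $c,C>0$ and $\beta_0\in(0,\beta_c)$ such that every
$\beta\in(\beta_0,\beta_c)$ satisfies
\begin{equation}\label{eq:main}
 c\calL_\beta^{8/15}\le m_\beta\le C\calL_\beta^{8/15}
\end{equation}
and
\begin{equation}\label{eq:derivatives}
 \frac1{|\Lambda_L|}
 \Bigl|\partial_h^{2k}\log Z_{\beta,\Lambda_L}(h)\big|_{h=0}\Bigr|
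 \le(2k)!\,C^{2k}m_\beta^{\,2-15k/4}\qquad(L\ge0,\ k\ge1).
\end{equation}
\end{thm}

The main step, Proposition~\ref{prop:gap}, is the Ising counterpart of
\eqref{eq:resolvent}:
\begin{equation}\label{eq:gap}
 \beta\calL_{\beta,\Lambda}\ge Q_{\beta,\Lambda}^{-1},\qquad
 Q_{\beta,\Lambda}:=\max_{x\in\Lambda}\sum_{y\in\Lambda}
 \EE_{\beta,\Lambda}[\sigma_x\sigma_y]^{1/2}.
\end{equation}
The summand is at most of order $|x-y|^{-1/8}$ and is cut off at distance
$m_\beta^{-1}$. This gives $Q_{\beta,\Lambda}\le Cm_\beta^{-15/8}$, and with it
the upper bound in \eqref{eq:main}.

\paragraph{Why a square root?}
Consider $f(\theta)=-\log|\det(H-\operatorname{diag}\theta)|$, put
$R=(H-\operatorname{diag}\theta)^{-1}$, and let subscripts on $f$ denote partial
derivatives. Then $f_{xy}=R(x,y)^2$ and $f_{xyz}=2R(x,y)R(y,z)R(z,x)$. Hence
$|R(x,y)|=\sqrt{f_{xy}}$ and $f_{xyz}^2=4f_{xy}f_{xz}f_{yz}$. Now replace the
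determinant by the Ising partition function in the imaginary fields
$\ii\theta_x$. Then $f_{xy}$ becomes the truncated two-point function, and we
shall see that the last identity survives as an inequality. That is enough to
bound the growth of the matrix $(\sqrt{f_{xy}})$ by its own square.

\paragraph{Other dimensions.}
The proof of \eqref{eq:gap} is valid on every finite ferromagnetic graph. On
$\ZZ^d$, suppose that $\EE_{\beta_c}[\sigma_0\sigma_x]\le C(1+|x|)^{-a}$ with
$0<a<d$. The summation in Section~\ref{sec:upper}, with shells of size
$O(n^{d-1})$, then gives $\calL_\beta\ge cm_\beta^{d-a/2}$ whenever
$m_\beta\le1$. In \cite[Section 1]{BCS} this conclusion is drawn under a
further mixing hypothesis, which is not needed here.

\paragraph{Earlier proofs.}
Positivity of $\calL_\beta$ for $\beta<\beta_c$ comes from work of Ott
\cite{Ott} and of Jiang and Newman \cite{JN}. We know of two earlier routes to
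the sharp bound $\calL_\beta\ge cm_\beta^{15/8}$. The proof in the body of
\cite{BCS} builds a polymer expansion from a recursive block sampler. It
controls the expansion with Gaussian moment bounds, the Ding--Song--Sun
inequality and two crossing theorems. The second route is shorter. In
\cite[Appendix A]{BCS} the quantity $Q_{\beta,\Lambda}$ is introduced and
\eqref{eq:gap} is derived, with an extra factor $1/e$, conditionally on the
monotonicity of Ursell functions stated by Camia, Jiang and Newman \cite{CJN}.
That appendix also exhibits an error in the published proof of monotonicity.
The erratum \cite{CJNe} has since supplied a new proof, so this route is now
unconditional. In full, it consists of a random-current expansion of a
duplicated system, an induction on the Taylor coefficients of all orders over
all graphs, a second induction bounding Ursell functions by sums over trees,
and a count of those trees.

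The argument in Section~\ref{sec:ode} works with the same function $f$ as
\cite{CJNe}, but uses only its first three derivatives. Its sole input is the
Lee--Yang theorem, which both earlier proofs of Theorem~\ref{thm:main} also
invoke. The algebra is borrowed from the theory of stable polynomials. In the
variables $\tan\theta_x$, Lemma~\ref{lem:positive} is the Rayleigh inequality
of Choe and Wagner \cite{CW} and Br\"and\'en \cite{Br07}. The discriminant in
Lemma~\ref{lem:triangle} was studied by Wagner and Wei \cite{WW}, and its sign
is exploited in \cite{Br10}. We prove both lemmas directly. Our contribution is
to read that sign as a differential inequality for $\sqrt{f_{xy}}$ and to
integrate it.

\medskip
Section~\ref{sec:prelim} lists the classical results that we quote.
Section~\ref{sec:lower} proves the lower bound in \eqref{eq:main},
Section~\ref{sec:ode} proves \eqref{eq:gap}, and Section~\ref{sec:upper}
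deduces the upper bound and \eqref{eq:derivatives}. The arguments of
Sections~\ref{sec:lower} and~\ref{sec:upper} were already short in \cite{BCS}
and are due to those authors. They are written out so that no statement of
\cite{BCS} has to be assumed. The letters $c,C$ denote positive constants, not
always the same, that do not depend on $\Lambda$, $k$ or
$\beta\in(\beta_0,\beta_c)$.

\section{Preliminaries}\label{sec:prelim}

We use the Lee--Yang theorem in its standard multivariate form
(\cite[Appendix II]{LY}; see also \cite[Section 3.7]{FV}): the multiaffine
polynomial
\begin{equation}\label{eq:LY}
 P(w)=\EE_{\beta,\Lambda}\Bigl[\prod_{x:\,\sigma_x=1}w_x\Bigr]
 \quad\text{does not vanish when }|w_x|<1\text{ for all }x\in\Lambda.
\end{equation}
Taking $w_x=e^{2\beta h}$ shows that the even function $Z_{\beta,\Lambda}$ has
no zero with $\Re h\ne0$. List its zeros, with multiplicity, as $\pm\ii s_j$,
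where $\calL_{\beta,\Lambda}=s_1\le s_2\le\cdots$. As a function of $h^2$ it is
entire of order at most $1/2$, so Hadamard's theorem gives, as in \cite{New},
\begin{equation}\label{eq:product}
 \frac{Z_{\beta,\Lambda}(h)}{Z_{\beta,\Lambda}(0)}
 =\prod_{j}\Bigl(1+\frac{h^2}{s_j^2}\Bigr),
 \qquad
 \sum_j s_j^{-2}=\frac{\beta^2}2\,\EE_{\beta,\Lambda}[M_\Lambda^2].
\end{equation}
The second identity compares the coefficients of $h^2$ in the first.

\paragraph{Classical estimates.}
Put $G_\beta(n)=\EE_\beta[\sigma_0\sigma_{(n,0)}]$ and
$\chi_\beta=\sum_{x\in\ZZ^2}\EE_\beta[\sigma_0\sigma_x]$. The following facts
are all inputs to \cite{BCS} as well.
\begin{enumerate}
\item[(a)] \emph{Griffiths' inequalities} \cite{KS}. For nonnegative couplings
and fields, expectations of products of spins are nonnegative, and are
nondecreasing in the couplings, the fields and the free domain.
\item[(b)] \emph{Reflection properties.} One has
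$\EE_\beta[\sigma_0\sigma_x]\le G_\beta(|x|_\infty)$ \cite{MM}, and
$G_\beta(n)=\int_{[0,1]}\lambda^n\,d\mu_\beta(\lambda)$ for a positive measure
$\mu_\beta$ and all $n\ge0$. See \cite[Section 5]{ADC} for both statements.
\item[(c)] \emph{Critical decay} \cite{Wu}.
$G_{\beta_c}(n)\le C(1+n)^{-1/4}$.
\item[(d)] \emph{Critical magnetization} \cite[Theorem 1.1]{CGN}.
$\EE_{\beta_c,h}[\sigma_0]\le Ch^{1/15}$ for small $h>0$, and hence for all
$h>0$.
\item[(e)] \emph{Mass and susceptibility.} As $\beta\uparrow\beta_c$, one has
$m_\beta\sim4(\beta_c-\beta)$ \cite{SML} and
$\chi_\beta\asymp(\beta_c-\beta)^{-7/4}$ \cite{WMTB}. (For a probabilistic
approach to the latter, see \cite[Theorems 1.9 and 1.11]{DCM}.)
\end{enumerate}
By (e), we may fix $\beta_0\in(0,\beta_c)$ so that
\begin{equation}\label{eq:chi}
 0<m_\beta\le1,\qquad
 cm_\beta^{-7/4}\le\chi_\beta\le Cm_\beta^{-7/4}
 \qquad(\beta_0<\beta<\beta_c).
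\end{equation}

\section{The lower bound}\label{sec:lower}

Inside the gap the magnetization grows linearly in the field, yet it cannot
exceed its critical value.

\begin{proof}[Proof of the lower bound in \eqref{eq:main}]
Set $h=\calL_\beta$. This is finite, since
$\calL_{\beta,\Lambda_0}=\pi/(2\beta)$, and we may assume it is positive. In
$\Lambda=\Lambda_L$ every $s_j$ is at least $h$, so the logarithmic derivative
of \eqref{eq:product} satisfies
\[
 \beta\,\EE_{\beta,\Lambda,h}[M_\Lambda]
 =\sum_j\frac{2h}{s_j^2+h^2}
 \ge h\sum_js_j^{-2}
 =\frac{\beta^2h}2\,\EE_{\beta,\Lambda}[M_\Lambda^2].
\]
By (a) and (d), $\EE_{\beta,\Lambda,h}[M_\Lambda]\le C|\Lambda_L|h^{1/15}$.
For $N\le L$, each $x\in\Lambda_{L-N}$ has $x+\Lambda_N\subset\Lambda_L$, so
(a) also gives
\[
 \EE_{\beta,\Lambda}[M_\Lambda^2]
 \ge|\Lambda_{L-N}|\sum_{y\in\Lambda_N}\EE_{\beta,\Lambda_N}[\sigma_0\sigma_y].
\]
Combine the three inequalities and divide by $|\Lambda_L|$. Sending
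$L\to\infty$ and then $N\to\infty$, by monotone convergence, yields
$\beta h\chi_\beta\le Ch^{1/15}$. By \eqref{eq:chi}, this means
$h^{14/15}\le Cm_\beta^{7/4}$. It remains to raise both sides to the
power $4/7$.
\end{proof}

\section{A differential inequality}\label{sec:ode}

Here $\beta>0$ and the finite set $\Lambda$ are arbitrary, and the sites
$x,y,z\in\Lambda$ need not be distinct. Let $e_x$ be the coordinate vectors of
$\RR^\Lambda$, let $\one=\sum_xe_x$, and define
\[
 \varphi(\theta)=\EE_{\beta,\Lambda}
 \Bigl[\exp\Bigl(\ii\sum_{x\in\Lambda}\theta_x\sigma_x\Bigr)\Bigr]
 \qquad(\theta\in\CC^\Lambda).
\]
By spin-flip symmetry, $\varphi$ is real on $\RR^\Lambda$. On the open set
$\Omega=\{\theta\in\RR^\Lambda:\varphi(\theta)\ne0\}$ put
\[
 f=-\log|\varphi|,
\]
and write $f_x,f_{xy},f_{xyz}$ for its partial derivatives. Then
$f_{xy}(0)=\EE_{\beta,\Lambda}[\sigma_x\sigma_y]$. The formula
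$f_x=-\partial_x\varphi/\varphi$ extends $f_x$ holomorphically to the set of
complex $\theta$ with $\varphi(\theta)\ne0$.

\begin{lem}\label{lem:positive}
Everywhere on $\Omega$ we have $f_{xy}\ge0$.
\end{lem}

\begin{proof}
Suppose first that all coordinates of $\theta$ have positive imaginary part.
Then $w_z=e^{2\ii\theta_z}$ lies in the open unit disc for every $z$, and
$\varphi(\theta)=e^{-\ii\sum_z\theta_z}P(w)$. Write $P(w)=A+Bw_x$, with $A,B$
independent of $w_x$. By \eqref{eq:LY}, $A+B\zeta\ne0$ for all $|\zeta|<1$.
Hence $A\ne0$ and $|B|\le|A|$, and so
\[
 \Im f_x(\theta)=\Im\Bigl(\ii\,\frac{A-Bw_x}{A+Bw_x}\Bigr)
 =\frac{|A|^2-|Bw_x|^2}{|A+Bw_x|^2}>0.
\]
Now let $\theta\in\Omega$ and $v\in(0,\infty)^\Lambda$. As
$\varepsilon\downarrow0$,
\[
 0<\Im f_x(\theta+\ii\varepsilon v)
 =\varepsilon\sum_zf_{xz}(\theta)v_z+O(\varepsilon^2).
\]
Therefore $\sum_zf_{xz}(\theta)v_z\ge0$, and we let $v\to e_y$.
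\end{proof}

This positivity holds on all of $\Omega$, including beyond the first zero.
Applying it along a coordinate line bounds the third derivatives.

\begin{lem}\label{lem:triangle}
Everywhere on $\Omega$ we have
\begin{equation}\label{eq:triangle}
 f_{xyz}^2\le4f_{xy}f_{xz}f_{yz}.
\end{equation}
\end{lem}

\begin{proof}
Fix $s\in(0,\pi)$. Since $e^{\ii s\sigma_z}=\cos s+\ii\sigma_z\sin s$, every
$\theta\in\Omega$ satisfies
\[
 \varphi(\theta+se_z)=\varphi(\theta)\cos s+\partial_z\varphi(\theta)\sin s
 =\varphi(\theta)\,\bigl(\cot s-f_z(\theta)\bigr)\sin s.
\]
On the open subset of $\Omega$ where $f_z(\theta)\ne\cot s$, it follows that
$\theta+se_z\in\Omega$ and
\[
 f(\theta+se_z)=f(\theta)-\log|\cot s-f_z(\theta)|-\log\sin s.
\]
Differentiate in $\theta_x$ and $\theta_y$, and apply Lemma~\ref{lem:positive}
at $\theta+se_z$:
\[
 0\le f_{xy}(\theta+se_z)
 =f_{xy}(\theta)+r\,f_{xyz}(\theta)+r^2f_{xz}(\theta)f_{yz}(\theta),
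 \qquad r=\frac1{\cot s-f_z(\theta)}.
\]
Now fix $\theta\in\Omega$ and vary $s$. Since $\cot$ maps $(0,\pi)$ onto $\RR$,
the number $r$ takes every nonzero real value. The right side is thus a
polynomial in $r$ of degree at most two that is nonnegative on $\RR$. Its
discriminant is nonpositive, which is \eqref{eq:triangle}.
\end{proof}

We can now imitate the proof of \eqref{eq:resolvent}.

\begin{prop}\label{prop:gap}
For every $\beta>0$ and every nonempty finite $\Lambda$, we have
$\beta\calL_{\beta,\Lambda}\ge Q_{\beta,\Lambda}^{-1}$.
\end{prop}

\begin{proof}
Write $Q=Q_{\beta,\Lambda}\ge1$ and $\tau=\beta\calL_{\beta,\Lambda}$, and
suppose that $\tau<1/Q$. Since
$\varphi(t\one)=Z_{\beta,\Lambda}(\ii t/\beta)/Z_{\beta,\Lambda}(0)$, we have
$t\one\in\Omega$ for $0\le t<\tau$, and $f(t\one)\to\infty$ as $t\uparrow\tau$.
On $[0,\tau)$ define the continuous functions
\[
 g_{xy}(t)=\sqrt{f_{xy}(t\one)},\qquad q(t)=\max_x\sum_yg_{xy}(t),
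\]
so that $q(0)=Q$. For $\varepsilon>0$, Lemma~\ref{lem:triangle} gives
\[
 \frac{d}{dt}\sqrt{f_{xy}(t\one)+\varepsilon}
 =\frac{\sum_zf_{xyz}(t\one)}{2\sqrt{f_{xy}(t\one)+\varepsilon}}
 \le\sum_zg_{xz}(t)\,g_{zy}(t).
\]
Integrate, let $\varepsilon\downarrow0$, sum over $y$ and maximize over $x$.
The result is
\[
 q(t)\le u(t):=Q+\int_0^tq(s)^2\,ds.
\]
Thus $u'=q^2\le u^2$, that is, $(1/u)'\ge-1$. It follows that
$1/u(t)\ge1/Q-\tau>0$, so $q$ is bounded on $[0,\tau)$. But
\[
 0\le\frac{d^2}{dt^2}f(t\one)=\sum_{x,y}g_{xy}(t)^2\le|\Lambda|\,q(t)^2,
\]
so $f(t\one)$ is bounded on $[0,\tau)$ as well. This is a contradiction.
\end{proof}

\section{The upper bound}\label{sec:upper}

Only a zero-field sum is left to estimate.

\begin{lem}\label{lem:Q}
If $\beta_0<\beta<\beta_c$, then $Q_{\beta,\Lambda}\le Cm_\beta^{-15/8}$ for
every nonempty finite $\Lambda\subset\ZZ^2$.
\end{lem}

\begin{proof}
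By (b), $G_\beta(n)^{1/n}$ converges to the largest point of the support of
$\mu_\beta$. By \eqref{eq:mass}, that point is $e^{-m_\beta}$. Together with
(a) and (c), this gives
\[
 G_\beta(n)\le e^{-m_\beta\lceil n/2\rceil}G_\beta(\lfloor n/2\rfloor)
 \le e^{-m_\beta n/2}G_{\beta_c}(\lfloor n/2\rfloor)
 \le Cn^{-1/4}e^{-m_\beta n/2}\qquad(n\ge1).
\]
There are $8n$ sites with $|x|_\infty=n$. Hence (a), (b) and $m_\beta\le1$ yield
\[
 Q_{\beta,\Lambda}\le1+\sum_{n\ge1}8n\,G_\beta(n)^{1/2}
 \le1+C\sum_{n\ge1}n^{7/8}e^{-m_\beta n/4}\le Cm_\beta^{-15/8}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:main} and of
\eqref{eq:derivatives}]
Proposition~\ref{prop:gap} and Lemma~\ref{lem:Q} show that
$\calL_{\beta,\Lambda}\ge cm_\beta^{15/8}$ for every $\Lambda$. In particular
$\calL_\beta\ge cm_\beta^{15/8}$, which is the upper bound in \eqref{eq:main}.

For the derivatives, expand the logarithm of \eqref{eq:product} in powers of
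$h$. Using $s_j\ge\calL_{\beta,\Lambda}$, and
$\EE_{\beta,\Lambda}[M_\Lambda^2]\le|\Lambda|\chi_\beta$ from (a), we find
\[
 \frac{|\partial_h^{2k}\log Z_{\beta,\Lambda}(0)|}{(2k)!\,|\Lambda|}
 =\frac1{k|\Lambda|}\sum_js_j^{-2k}
 \le\frac{\calL_{\beta,\Lambda}^{2-2k}}{|\Lambda|}\sum_js_j^{-2}
 \le\bigl(cm_\beta^{15/8}\bigr)^{2-2k}\,\frac{\beta^2}2\,\chi_\beta.
\]
By \eqref{eq:chi}, and because $\frac{15}8(2-2k)-\frac74=2-\frac{15k}4$, the
right side is at most $C^{2k}m_\beta^{2-15k/4}$. This proves
\eqref{eq:derivatives}, and Theorem~\ref{thm:main} follows.
\end{proof}

\end{document}
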